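\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\step}{step}
\DeclareMathOperator{\dist}{dist}
\newcommand{\para}[1]{\vspace{2mm}\noindent\textbf{#1}}

\title{Optimal Recovery of Reeb Graphs from Random Mapper Data}
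\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how accurately the Reeb graph of a compact set $\X\subset\R^d$ can be recovered, in the interleaving distance, from samples of a density concentrated near $\X$. Brown, Bobrowski, Munch and Wang showed that the error is at most the resolution of the cover, provided that the cover is compatible with the noise. We determine the optimal error in their model. For every cover it is exactly half of the \emph{step} of the cover, a quantity that never exceeds the resolution. It is attained by a new construction, the folded mapper graph.

We then remove the compatibility hypothesis. For an arbitrary compact set, the optimal error is given by a modulus of connectivity evaluated at the noise level, and both the constant and the scale are sharp. We characterize the spaces for which consistent estimation is possible, and we find the minimax rate under polynomial regularity conditions. All results hold for continuous functions with values in $\R^k$.
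\end{abstract}

\section{Introduction}

The Reeb graph of a function $f:\X\to\R$ records how the components of its level sets split and merge. The mapper construction \cite{SMC} replaces level sets by preimages of the members of a cover $\cU$, and so can be computed from data. Both objects can be described by cosheaves and compared in the interleaving distance $d_I$ \cite{dSMP,MW}.

Brown, Bobrowski, Munch and Wang \cite{BBMW} brought this comparison into a probabilistic setting. They take a constructible space $(\X,f)$ and $n$ samples from a density that is $\e$-concentrated on $\X$, and they build an enhanced mapper graph $\hat{\mathfrak D}_n$. Their main theorem states that
\begin{equation}\label{eq:old}
\lim_{n\to\infty}\Prob\big(d_I(\hat{\mathfrak D}_n,\X)\le\res_f\cU\big)=1\qquad\text{if }\e<\delta_\cU .
\end{equation}
Here $\res_f\cU$ is the largest diameter of a member of $\cU$ meeting $f(\X)$. The number $\delta_\cU$ measures how far $\X$ can be thickened without changing the components over any intersection of members of $\cU$. It vanishes already for the height function on a circle, if an interval of $\cU$ begins at the maximum. Three questions remain, and the second is raised in \cite{BBMW}.
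\begin{itemize}
\item[Q1.] \textbf{Accuracy:} What is the smallest bound that can replace $\res_f\cU$ in \eqref{eq:old}?
\item[Q2.] \textbf{Generality:} What holds when $\delta_\cU=0$, or when $f$ is multivariate?
\item[Q3.] \textbf{Convergence:} For which spaces can the error tend to zero, and how fast?
\end{itemize}

\para{Approximation by mapper.}
The resolution bound goes back to Munch and Wang \cite{MW}, who also treat multivariate functions. The recent confidence regions of Pegoraro, Conforti and Carri\`ere \cite{PCC} still pay the full resolution when they pass to a mapper graph. For the cover by intervals of length $2a$ with half overlap, the bound $a$ appears in \cite[Proposition 5]{GM}. We show that the optimal value for this cover is $a/2$. Bounds for persistence signatures of mapper are given in \cite{CO}.

\para{Inference from samples.}
Dey and Wang \cite{DW} approximate Reeb graphs of manifolds from dense samples. Carri\`ere, Michel and Oudot \cite{CMO} prove upper and lower bounds for mapper in a bottleneck pseudometric, and Carri\`ere and Michel \cite{CM} bound the risk for multivariate filters in a Gromov--Hausdorff distance. For $d_I$, the closest results are the following two. Bjerkevik, Blaser and Salbu \cite{BBS} treat thickenings that deformation retract onto $\X$, with applications to sets of positive reach. Pegoraro et al.\ \cite{PCC} treat proximity graphs on noiseless samples, assuming either access to the intrinsic metric or positive reach. Our modulus of connectivity is a relative of the tameness condition under which Curry et al.\ \cite{CMNOR} prove Gromov--Hausdorff stability of decorated Reeb spaces. We know of no earlier exact optimal error bounds for estimation in $d_I$.

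\para{Contributions.}
The \emph{step} of a cover is the largest distance from a point $t$ to a point lying in every member that contains $t$. For equally spaced intervals of length $\rho$ with overlap fraction $g$, it is $(1-g)\rho$. The \emph{modulus of connectivity} $\omega_\X(r)$ measures how far $f$ must vary in order to connect, inside $\X$, the points of $\X$ in a ball of radius $r$.
\begin{itemize}
\item First, we construct the \emph{folded mapper graph}. It uses only the usual mapper data and lies within half a step of $\X$ (Theorem~\ref{thm:fold}).
\item Second, we strengthen \eqref{eq:old}, and give a bound that needs no hypothesis on $\X$ or on the cover (Theorem~\ref{thm:main}).
\item Third, we prove matching lower bounds (Theorem~\ref{thm:lower}).
\item Finally, we characterize consistency (Theorem~\ref{thm:consistent}) and find the minimax rate, including its logarithmic factor (Theorem~\ref{thm:rate}).
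\end{itemize}
In the following summary, $\e$-admissibility is the form that the hypothesis $\e<\delta_\cU$ takes in our setting.

\begin{theorem*}[Theorems~\ref{thm:main} and~\ref{thm:lower}]
Let $\X\subset\R^d$ be compact, let $f:\R^d\to\R^k$ be continuous, and let $p$ be a continuous density that is $\e$-concentrated on $\X$. Fix $\tau>0$. There are finite graphs $\hat Z_\cU$ and $\hat\Gamma$, built from $n$ samples, such that with probability $1-O(e^{-cn})$,
\[
d_I(\hat Z_\cU,\X)\le\tfrac12\step_f\cU\le\tfrac12\res_f\cU
\quad\text{for every $\e$-admissible cover $\cU$,}
\]
and, with no further hypothesis,
\[
d_I(\hat\Gamma,\X)\le\omega_\X(\e)+\tau .
\]
Let $d\ge2$. For each cover, no estimator can guarantee an error below $\frac12\step\cU$. In the second bound, neither the constant $1$ in front of $\omega_\X$ nor the radius $\e$ can be lowered.
\end{theorem*}

\para{Overview.}
The main difficulty lies in the first bound. Mapper data show that certain pieces of $\X$ are connected, but not in which order a path between them rises and falls. A graph within half a step of $\X$ must contain a path that can be followed in \emph{every} space with the same data. We obtain one by folding each edge according to a fixed schedule, which a path in $\X$ can follow by waiting at suitable moments. The idea is reminiscent of universal traversal sequences \cite{AKLLR}.

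\section{Background}\label{sec:background}

This section is deterministic. We recall the interleaving distance, give a criterion for bounding it, and apply the criterion to nearby sets and to mapper data.

\subsection{$\R^k$-spaces and interleavings}

On $\R^k$ we use the maximum norm $\|\cdot\|$, with closed balls $Q(t,h)$. On $\R^d$ we use the Euclidean norm $|\cdot|$, with closed balls $B(y,r)$ and Hausdorff distance $d_H$. We write $\X_r$ for the closed $r$-neighborhood of a set $\X\subset\R^d$.

An \emph{$\R^k$-space} is a compact metric space $\X$ with a continuous map $f:\X\to\R^k$, whose values we call \emph{heights}. For $V\subset\R^k$, put $\X^V=\X\cap f^{-1}(V)$. We write $\pi_0$ for the set of connected components. Subsets of $\R^d$ always carry the restriction of a continuous map $f:\R^d\to\R^k$. A \emph{finite graph} is a finite one-dimensional complex with a height that is affine on each edge.

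A \emph{box} $I$ is a product of open intervals, possibly unbounded, and $I_h=I+Q(0,h)$. The Reeb precosheaf of $\X$ is the functor $I\mapsto\pi_0(\X^I)$.

\begin{definition}[\cite{dSMP,MW,BBS}]
An \emph{$h$-interleaving} of $\X$ and $\Y$ consists of maps
\[
\varphi_I:\pi_0(\X^I)\to\pi_0(\Y^{I_h}),\qquad \psi_I:\pi_0(\Y^I)\to\pi_0(\X^{I_h}),
\]
natural in $I$, such that $\psi_{I_h}\varphi_I$ and $\varphi_{I_h}\psi_I$ are induced by $I\subset I_{2h}$. The infimum of such $h$ is $d_I(\X,\Y)$.
\end{definition}

This is an extended pseudometric. For $k=1$ and constructible spaces, such as finite graphs, it equals the interleaving distance of the Reeb graphs \cite{dSMP}. An interleaving restricts to an interleaving for each coordinate of the height, so lower bounds can be checked in one coordinate.

\subsection{Carriers}

We describe interleavings by set-valued maps, in the spirit of \cite{BMW}.

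\begin{definition}
An \emph{$h$-carrier} from $(\X,f)$ to $(\Y,g)$ assigns to each $x\in\X$ a nonempty connected set $\Phi(x)\subset\Y^{Q(f(x),h)}$, in such a way that $\Phi(x')$ meets $\Phi(x)$ for all $x'$ near $x$.
\end{definition}

\begin{lemma}\label{lem:carrier}
Let $\Phi$ and $\Psi$ be $h$-carriers from $\X$ to $\Y$ and from $\Y$ to $\X$. Suppose that each $x\in\X$ \emph{returns}: for some $y\in\Phi(x)$, the component of $x$ in $\X^{Q(f(x),2h)}$ meets $\Psi(y)$. Suppose that each $y\in\Y$ returns in the symmetric sense. Then $d_I(\X,\Y)\le h$.
\end{lemma}

\begin{proof}
For $x\in\X^I$, the set $\Phi(x)$ lies in one component of $\Y^{I_h}$. This component is locally constant in $x$, so it is constant on components of $\X^I$. This defines a natural map $\varphi_I$, and $\psi_I$ is defined in the same way. For any $y\in\Phi(x)$, the composite $\psi_{I_h}\varphi_I$ sends $[x]$ to the component of $\X^{I_{2h}}$ containing $\Psi(y)$. Since $x$ returns, that component contains $x$. The other composite is symmetric.
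\end{proof}

To define an $h$-carrier $\Psi$ on a finite graph $(H,g)$, it suffices to choose nonempty connected sets $\Psi(a)\subset\X^{Q(g(a),h)}$ for the vertices $a$, so that adjacent vertices receive intersecting sets. On an open edge $aa'$ we then let $\Psi$ be a fixed point of $\Psi(a)\cap\Psi(a')$. The height condition on the edge follows from convexity of the norm.

\begin{lemma}\label{lem:nerve}
Let $\X$ be a finite union of nonempty closed sets $K_i$. Let $K_i^*$ be connected sets with $K_i\subset K_i^*\subset\X^{Q(t_i,h)}$. Let $H$ be a finite graph with vertices $i$ at heights $t_i$. Suppose that distinct $i,j$ are adjacent whenever $K_i\cap K_j\ne\emptyset$, and that $K_i\cap K_j^*\neq\emptyset$ whenever they are adjacent. Then $d_I(H,\X)\le h$.
\end{lemma}

\begin{proof}
Let $\Phi(x)$ be the clique on $\{i:x\in K_i\}$. This nonempty index set can only shrink near $x$, so $\Phi$ is an $h$-carrier. Put $\Psi(i)=K_i^*$, and on an open edge $ij$ use a point $z\in K_i\cap K_j^*$. If $x\in K_i$, then $i\in\Phi(x)$ and $x\in\Psi(i)$. So all points of $\X$ and all vertices return. A point of the edge $ij$ returns because $i\in\Phi(z)$ and $\|t_i-t_j\|\le2h$.
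\end{proof}

\subsection{The modulus of connectivity}

\begin{definition}
For compact $\X\subset\R^d$ and $r>0$, let $\omega_\X(r)\in[0,\infty]$ be the infimum of all $\eta$ with the following property: for every $y\in\R^d$, the set $\X\cap B(y,r)$ is empty or lies in a single component of $\X^{Q(f(y),\eta)}$.
\end{definition}

The function $\omega_\X$ is nondecreasing. For the cusp $\{|x_2|=x_1^a,\ 0\le x_1\le1\}$ with $a>1$ and $f=x_1$, it has order $r^{1/a}$ near $0$.

\begin{proposition}\label{prop:hausdorff}
Let $\X,\Y\subset\R^d$ be nonempty and compact.
\begin{enumerate}
\item[(a)] If $d_H(\X,\Y)<r$, then $d_I(\X,\Y)\le\max\{\omega_\X(r),\omega_\Y(r)\}$.
\item[(b)] Let $S\subset\R^d$ be finite with $d_H(S,\X)\le r$. Let $G_r(S)$ be the graph on $S$, with vertex heights given by $f$, that joins points at distance at most $2r$. Then $d_I(G_r(S),\X)\le\omega_\X(3r)$.
\end{enumerate}
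\end{proposition}

\begin{proof}
(a) Let $h$ exceed both moduli. Let $\Phi(x)$ be the component of $\Y^{Q(f(x),h)}$ containing $\Y\cap B(x,r)$, and define $\Psi$ symmetrically. Given $x$, choose $y\in\Y$ with $|x-y|<r$. Then $y\in\Phi(x')$ for all $x'$ near $x$, and $x\in\Psi(y)$. The same holds with the roles exchanged, so Lemma~\ref{lem:carrier} applies.

(b) Let $h>\omega_\X(3r)$. For $s\in S$, put $K_s=\X\cap B(s,r)$, and let $K_s^*$ be the component of $\X^{Q(f(s),h)}$ containing $\X\cap B(s,3r)$. If $K_s$ meets $K_{s'}$, then $|s-s'|\le2r$. If $|s-s'|\le 2r$, then $K_s\subset K_{s'}^*$. Apply Lemma~\ref{lem:nerve}.
\end{proof}

\subsection{The mapper poset}

A \emph{cover} $\cU$ is a family of convex open sets covering $\R^k$, only finitely many of which meet any bounded set. For $k=1$ these are the nice covers of \cite{BBMW}. Put
\[
W_t=\bigcap\{U\in\cU:t\in U\},\qquad \cW=\{W_t:t\in\R^k\},\qquad C_W=\{t:W_t=W\}\subset W .
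\]
If $t'\in W_t$, then $W_{t'}\subset W_t$.

\begin{definition}
The \emph{step} of $\cU$ is
\[
\step\cU=\sup\{\|t-t'\|:t\in\R^k,\ t'\in W_t\}.
\]
We write $\step_f\cU$ for the same supremum restricted to those $t$ for which $W_t$ meets $f(\X)$.
\end{definition}

Each such $W_t$ lies in a member of $\cU$ meeting $f(\X)$. Hence $\step_f\cU\le\res_f\cU$.

\begin{definition}
The \emph{mapper poset} $\cP_\cU(\X)$ consists of the pairs $v=(W_v,K_v)$ with $W_v\in\cW$ and $K_v\in\pi_0(\X^{W_v})$, ordered by inclusion in both entries. We regard it as an abstract poset in which $v$ carries the label $W_v$.
\end{definition}

For $k=1$, this is the information contained in the mapper cosheaf of \cite{BBMW}. The poset is finite if $\X$ is a finite graph or a constructible $\R$-space.

Assume from now on in this section that it is finite. Then each $K_v$ is open in $\X$. For $x\in\X$, let $v(x)$ be the element with label $W_{f(x)}$ whose component contains $x$. Then $x\in K_v$ if and only if $v(x)\le v$. Put $E_v=\{x:v(x)=v\}$, so that
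\[
K_v=E_v\sqcup\bigcup_{u<v}K_u,\qquad f(E_v)\subset C_{W_v}.
\]
For each minimal element $m$, fix a point $z_m\in K_m=E_m$.

A \emph{chain} $\sigma$ is a nonempty totally ordered subset of the poset, and we put $F_\sigma=\bigcup_{v\in\sigma}\overline{E_v}$. A \emph{word} is a finite nonempty sequence of chains $\sigma_1\cdots\sigma_N$. A \emph{lift} of this word from $z$ to $z'$ is a sequence of connected sets $\Lambda_j\subset F_{\sigma_j}$ with
\[
z\in\Lambda_1,\qquad \Lambda_j\cap\Lambda_{j+1}\ne\emptyset,\qquad z'\in\Lambda_N .
\]
Its \emph{trace} is $\bigcup_j\Lambda_j$. Lifts with matching endpoints can be concatenated.

The next lemma is the key step. Its point is that the word is chosen without knowing the space.

\begin{lemma}\label{lem:word}
Let $P$ be a finite poset, let $v\in P$, and let $m,m'\le v$ be minimal elements. There is a word $w(v;m,m')$, made of chains with greatest element $v$, with the following property. For every $\R^k$-space with mapper poset $P$ and every choice of the points $z_m$, the word has a lift from $z_m$ to $z_{m'}$ with trace $\overline{K_v}$.
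\end{lemma}

\begin{proof}
We use induction on $v$. If $v$ is minimal, take the single chain $\{v\}$ and $\Lambda_1=\overline{K_v}$.

Otherwise, let $P_1,\dots,P_r$ be the components of the comparability graph of $\{u:u<v\}$. Put $O_i=\bigcup_{u\in P_i}K_u$ and $E=\overline{E_v}$. The sets $O_i$ are nonempty and open, and they miss $E$. They are pairwise disjoint, because a point $x\in K_u\cap K_{u'}$ gives a common lower bound $v(x)$ of $u$ and $u'$. Let $T_i$ be the union of $\overline{O_i}$ and all components of $E$ that meet $\overline{O_i}$.

\emph{Step 1: the sets $T_i$ are closed and their union is $\overline{K_v}$.}
In a compact Hausdorff space, a component that misses a closed set has a clopen neighborhood that misses it. Applied in $E$, this shows that $E\setminus T_i$ is open in $E$, so $T_i$ is closed. Suppose that a component of $E$ missed $\bigcup_i\overline{O_i}$. Then so would a nonempty clopen subset $D$ of $E$. The sets $D$ and $(E\setminus D)\cup\bigcup_i\overline{O_i}$ would split the connected set $\overline{K_v}$ into two nonempty closed parts, which is impossible.

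\emph{Step 2: a word for each $T_i$.}
Let $m,m'\in P_i$ be minimal. Choose a walk $u_1=m,u_2,\dots,u_\ell=m'$ in the comparability graph that visits all of $P_i$. Put $m_0=m$ and $m_\ell=m'$. For $0<j<\ell$, choose a minimal element $m_j$ below both $u_j$ and $u_{j+1}$. By induction, the concatenation of the words $w(u_j;m_{j-1},m_j)$ has a lift from $z_m$ to $z_{m'}$ with trace $\overline{O_i}$.

Add $v$ to every chain, and call the resulting word $w_i(m,m')$. Enlarge each set of the lift by all components of $E$ that meet it. This gives a lift of $w_i(m,m')$ from $z_m$ to $z_{m'}$ with trace $T_i$. If $r=1$, we are done by Step 1.

\emph{Step 3: waiting.}
Consider a word all of whose chains contain $v$, and a point $e\in E$. The word has the constant lift $\Lambda_j=\{e\}$. More generally, if one set of a lift contains $e$, we may replace all earlier sets, or all later sets, by $\{e\}$.

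Choose a minimal $n_i\in P_i$ and put $a_i=w_i(n_i,n_i)$. Let $e,e'\in T_i\cap E$. By Step 2 and waiting, $a_i$ has a lift from $e$ to $z_{n_i}$, a lift from $z_{n_i}$ to itself with trace $T_i$, and a lift from $z_{n_i}$ to $e'$. All three stay in $T_i$. By waiting in the other blocks, we conclude that the word
\[
a=a_1^3a_2^3\cdots a_r^3
\]
has a lift from $e$ to $e'$ with trace $T_i$. This holds for every $i$ and all $e,e'\in T_i\cap E$.

\emph{Step 4: the word for $r\ge2$.}
Let $m\in P_i$ and $m'\in P_{i'}$, and define
\[
w(v;m,m')=w_i(m,m)\;a^{2r-1}\;w_{i'}(m',m').
\]
This depends only on $P$. The sets $T_j\cap K_v$ are nonempty and relatively closed, and they cover the connected set $K_v$. So their intersection graph is connected. A point of $O_j$ lies in no $T_l$ with $l\neq j$, so the pairwise intersections lie in $E$.

Using a spanning tree, choose a walk $i=i_0,\dots,i_\ell=i'$ in this graph that visits every index and has $1\le\ell\le2r-2$. Choose $e_j\in T_{i_{j-1}}\cap T_{i_j}\cap E$ for $1\le j\le\ell$, and put $e_0=e_1$ and $e_{\ell+1}=e_\ell$. Lift $w_i(m,m)$ from $z_m$ to $e_0$. For $j=0,\dots,\ell$, lift the next copy of $a$ from $e_j$ to $e_{j+1}$ with trace $T_{i_j}$. Wait at $e_\ell$ during the remaining copies. Finally, lift $w_{i'}(m',m')$ from $e_\ell$ to $z_{m'}$. The trace is $\bigcup_jT_j=\overline{K_v}$.
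\end{proof}

\subsection{The folded mapper graph}

For a chain $\sigma$, put $C_\sigma=\bigcup_{v\in\sigma}C_{W_v}$. Let $t_\sigma$ be the center of the smallest closed box containing $C_\sigma$. (If $C_\sigma$ is unbounded, put $t_\sigma=0$. In that case the bounds below are infinite.)

\begin{definition}
Let $P$ be a finite poset with labels in $\cW$. The \emph{folded mapper graph} $Z(P)$ has a node at height $t_\sigma$ for each maximal chain $\sigma$. For each $v\in P$, list the maximal chains containing $v$ in any order. Join each consecutive pair $\sigma,\sigma'$ by a new path whose interior vertices have heights $t_{\sigma_1},\dots,t_{\sigma_N}$, where
\[
\sigma_1\cdots\sigma_N=w(v;\min\sigma,\min\sigma').
\]
We write $Z_v$ for the union of the nodes and paths associated with $v$, and we put $Z_\cU(\X)=Z(\cP_\cU(\X))$.
\end{definition}

\begin{example}
Let $\cU=\{(i-1,i+1):i\in\mathbb Z\}$, which has resolution $2$ and step $1$. A component over $(i,i+1)$ gives a horizontal arc at height $i+\frac12$. A component over $(i-1,i+1)$ that contains $r\geq 2$ smaller components gives an arc with $O(r^3)$ edges, running back and forth within $[i-\frac12,i+\frac12]$. Contracting the arcs of the second kind gives the multinerve mapper graph of \cite{CO}.
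\end{example}

\begin{theorem}\label{thm:fold}
If $\cP_\cU(\X)$ is finite, then $d_I(Z_\cU(\X),\X)\le\frac12\step_f\cU$.
\end{theorem}

\begin{proof}
Put $h=\frac12\step_f\cU$, which we may assume finite, and let $g$ be the height on $Z_\cU(\X)$. Let $u\le v$, $t\in C_{W_v}$ and $t'\in C_{W_u}$. Then $t'\in W_u\subset W_v=W_t$, so $\|t-t'\|\le2h$. Thus $C_\sigma$ has diameter at most $2h$ for every chain $\sigma$. Since we use the maximum norm,
\begin{equation}\label{eq:center}
C_\sigma\subset Q(t_\sigma,h)\qquad\text{and hence}\qquad f(F_\sigma)\subset Q(t_\sigma,h).
\end{equation}
Every vertex of $Z_v$ has height $t_\sigma$ for some chain $\sigma\ni v$. By \eqref{eq:center} and convexity,
\begin{equation}\label{eq:heights}
g(Z_v)\subset Q(t,h)\qquad\text{for all }t\in\overline{C_{W_v}} .
\end{equation}
In particular, $g(Z_v)$ has diameter at most $2h$. Moreover, $Z_v$ is connected. It meets $Z_u$ whenever $u\le v$, because some maximal chain contains both elements.

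Put $\Phi(x)=Z_{v(x)}$. On the open neighborhood $K_{v(x)}$ of $x$ we have $v(x')\le v(x)$. Together with \eqref{eq:heights}, this shows that $\Phi$ is an $h$-carrier.

In the other direction, assign $\{z_{\min\sigma}\}$ to the node $\sigma$. To the interior vertices of each path, assign the sets of the lift given by Lemma~\ref{lem:word}. By \eqref{eq:center}, this extends to an $h$-carrier $\Psi$. It satisfies $\Psi(y)\subset\overline{K_v}$ for all $y\in Z_v$.

Let $x\in\X$ and $v=v(x)$, and take a node $y\in Z_v$. The connected set $K_v$ contains both $x$ and $\Psi(y)$. Its heights lie in $W_{f(x)}\subset Q(f(x),2h)$. So $x$ returns.

Let $y\in Z_v$ and $x\in\Psi(y)$. Since $x\in\overline{K_v}$, we have $x\in\overline{E_u}$ for some $u\le v$. The neighborhood $K_{v(x)}$ of $x$ meets $E_u$, so $u\le v(x)$ as well. Hence $Z_v\cup Z_u\cup Z_{v(x)}$ is connected, and it contains $y$ and $\Phi(x)$. Heights on $Z_v$ are within $2h$ of $g(y)$. By \eqref{eq:heights}, heights on $Z_u\cup Z_{v(x)}$ are within $h$ of $f(x)$, and thus also within $2h$ of $g(y)$. So $y$ returns, and Lemma~\ref{lem:carrier} applies.
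\end{proof}

\begin{remark}
The enhanced mapper graph of \cite{BBMW} does not satisfy this bound. If $\X$ is a single point of height $t'\in W_t$, that graph has a point at height $t$. Its worst-case error is therefore at least $\step\cU$.
\end{remark}

\section{Model}\label{sec:model}

Let $\X\subset\R^d$ be nonempty and compact, and let $f:\R^d\to\R^k$ be a known continuous map. We observe $n$ independent samples from a density $p$, with super-level sets $D_L=\{p\ge L\}$.

\subsection{Setup}

\begin{definition}[\cite{BBMW}]
The density $p$ is \emph{$\e$-concentrated} on $\X$ if there are $\delta>0$ and nonempty open intervals $I_1,I_2$ such that
\[
\X\subset D_{L_1}\subset\X_\delta\subset D_{L_2}\subset\X_\e\qquad\text{for all }L_1\in I_1,\ L_2\in I_2 .
\]
It is \emph{concentrated} on $\X$ if this holds for every $\e>0$.
\end{definition}

We take $p$ to be continuous, so that its super-level sets are determined by the distribution. No tameness of $p$ is needed. Continuity forces $\delta<\e$, since otherwise $p$ would jump at the boundary of $\X_\e$.

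\begin{definition}
A cover $\cU$ is \emph{$\e$-admissible} for $\X$ if $\cP_\cU(\X)$ is finite and $\pi_0(\X^W)\to\pi_0((\X_r)^W)$ is bijective for all $W\in\cW$ and $0<r\le\e$.
\end{definition}

\begin{remark}
The hypotheses of \eqref{eq:old} imply admissibility. In \cite{BBMW}, the condition $\e<\delta_\cU$ is used as the statement that these maps induce isomorphisms on $H_0$ for every finite intersection of members of $\cU$. Constructibility makes the poset finite. Components and path components agree in open subsets of $\X$ and $\X_r$, because both sets are locally path connected. For $\X$ this is assumed there. The set $\X_r$ is a finite union of sets $K_r$ with $K$ compact of diameter at most $r/2$, and each $K_r$ is star-shaped with respect to a ball, hence is a topological ball.
\end{remark}

Fix $L_i\in I_i$ and $\mu>0$ with $[L_i-2\mu,L_i+2\mu]\subset I_i$ for $i=1,2$. Since $\X_\e$ is bounded, $I_i\subset(0,\infty)$, and so $\mu\le L_i/2$. Tile $\R^d$ by closed cubes of side $b$. We choose $b$ so small that
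\begin{equation}\label{eq:b}
\delta+b\sqrt d<\e,\qquad\text{and $p$ varies by at most $\mu$ on each cube meeting $\X_\e$.}
\end{equation}
Let $\tau(b)$ be the largest diameter of the image under $f$ of a cube contained in $\X_\e$. Then $\tau(b)\to0$ as $b\to0$.

\subsection{Approximation of super-level sets}

We use a histogram, as in \cite{SSN}. Let $\hat D(L)$ be the union of the cubes that contain at least $nLb^d$ samples. We call these cubes \emph{selected}.

\begin{lemma}\label{lem:threshold}
Let $p$ be any density and let $0<\mu\le L/2$. Outside an event of probability at most
\[
\pi(L,\mu)=\frac{6}{Lb^d}\exp\Big(-\frac{nb^d\mu^2}{3L}\Big),
\]
every cube on which $p$ has average at least $L+\mu$ is selected, and no cube on which it has average at most $L-\mu$ is selected.
\end{lemma}

\begin{proof}
Put $\lambda=Lb^d$ and $\nu=\mu b^d$. The claim is trivial if $\lambda>1$, so assume $\lambda\le1$. At most $1/\lambda$ cubes have mass at least $\lambda+\nu$. By the Chernoff bound, each of them fails to be selected with probability at most $\exp(-n\nu^2/(2\lambda+2\nu))$.

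Enumerate the cubes of mass at most $\lambda-\nu$, and pack them greedily into consecutive groups of mass at most $\lambda-\nu$. Two consecutive groups together have mass greater than $\lambda/2$, so there are at most $1+4/\lambda$ groups. By Bernstein's inequality, a group contains $n\lambda$ or more samples with probability at most $\exp(-n\nu^2/(2\lambda))$. A union bound over at most $6/\lambda$ events finishes the proof.
\end{proof}

\begin{proposition}\label{prop:sandwich}
Put $\hat D_i=\hat D(L_i)$. With probability at least $1-\pi(L_1,\mu)-\pi(L_2,\mu)$, every cube meeting $\X$ is selected at level $L_1$, and
\[
\X\subset\hat D_1\subset\X_\delta\subset\hat D_2\subset\X_\e .
\]
\end{proposition}

\begin{proof}
Assume the conclusion of Lemma~\ref{lem:threshold} at both levels. We have $\X\subset D_{L_1+2\mu}$ and $\X_\delta\subset D_{L_2+2\mu}$. By \eqref{eq:b}, $p\ge L_i+\mu$ on every cube meeting $D_{L_i+2\mu}$, so such a cube is selected at level $L_i$. Conversely, a cube selected at level $L_i$ contains a point where $p>L_i-\mu$. That point lies in $\X_\e$, so by \eqref{eq:b} the whole cube lies in $D_{L_i-2\mu}$. Finally, $D_{L_1-2\mu}\subset\X_\delta$ and $D_{L_2-2\mu}\subset\X_\e$.
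\end{proof}

\subsection{Point-cloud estimators}

We define three estimators. Each is taken to be the empty graph when its definition does not apply.

For a cover $\cU$, let $\hat\cP$ consist of the elements of $\cP_\cU(\hat D_2)$ whose component meets $\hat D_1$. If $\hat\cP$ is finite, put $\hat Z_\cU=Z(\hat\cP)$. Filtering one level by another in this way is the device of \cite{BMT,BBMW}.

The second estimator uses no cover. Put $\rho=\e-b\sqrt d$. Among the unions $\Y$ of cubes selected at level $L_1$ that satisfy $d_H(\Y,\hat D_1)<\rho$, let $\hat\Y$ minimize $\omega_\Y(\rho)$. The graph $\hat\Gamma$ has a vertex for each cube of $\hat\Y$, with the height of its center, and an edge for each pair of intersecting cubes.

The third estimator avoids this minimization. Let $\hat S$ be the set of centers of the cubes selected at level $L_1$, and put $\hat G=G_\e(\hat S)$. This is a proximity graph of the kind used in \cite{PCC}.

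\section{Main results}\label{sec:main}

We first bound the errors of the three estimators, and then show that the bounds for $\hat Z_\cU$ and $\hat\Gamma$ are optimal.

\begin{theorem}\label{thm:main}
Let $p$ be continuous and $\e$-concentrated on $\X$, and let $b$ satisfy \eqref{eq:b}. With probability at least $1-\pi(L_1,\mu)-\pi(L_2,\mu)$, all of the following hold.
\begin{enumerate}
\item[(i)] For every $\e$-admissible cover $\cU$, \ $d_I(\hat Z_\cU,\X)\le\frac12\step_f\cU$.
\item[(ii)] $d_I(\hat\Gamma,\X)\le\omega_\X(\e)+2\tau(b)$ \ and \ $d_I(\hat G,\X)\le\omega_\X(3\e)$.
\item[(iii)] For every cover $\cU$, \ $d_I(Z_\cU(\hat\Gamma),\X)\le\frac12\step\cU+\omega_\X(\e)+2\tau(b)$.
\end{enumerate}
\end{theorem}

For fixed $b$, the failure probability is exponentially small in $n$. It also tends to zero if $b\to0$ and $nb^d/\log n\to\infty$.

\begin{proof}
We work on the event of Proposition~\ref{prop:sandwich}.

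(i) Let $W\in\cW$. The map $\pi_0(\X^W)\to\pi_0(\hat D_2^W)$ is injective, because its composite with the map to $\pi_0((\X_\e)^W)$ is injective. Each component in its image meets $\hat D_1$. Conversely, a point of $\hat D_1^W$ lies in $(\X_\delta)^W$. By admissibility, its component there contains a point of $\X$, and that component is contained in $\hat D_2^W$. So the image consists exactly of the components meeting $\hat D_1$. These bijections commute with the maps induced by inclusions $W'\subset W$. Hence $\hat\cP\cong\cP_\cU(\X)$ as labelled posets, and Theorem~\ref{thm:fold} applies.

(ii) Let $\Y_0$ be the union of the cubes meeting $\X$. We have $\Y_0\subset\hat D_1\subset(\Y_0)_\delta$ and $\delta<\rho$, so $\Y_0$ is a candidate for $\hat\Y$. Let $\eta>\omega_\X(\e)$ and $y\in\R^d$. Each point of $\Y_0\cap B(y,\rho)$ lies in a cube of $\Y_0$ that meets $\X\cap B(y,\e)$. The set $\X\cap B(y,\e)$ lies in one component of $\X^{Q(f(y),\eta)}$. The union of that component with these cubes is a connected subset of $\Y_0$, with heights in $Q(f(y),\eta+\tau(b))$. Therefore
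\[
\omega_{\hat\Y}(\rho)\le\omega_{\Y_0}(\rho)\le\omega_\X(\e)+\tau(b).
\]
Since $\X\subset\hat D_1$, $d_H(\hat\Y,\hat D_1)<\rho$ and $\hat\Y\subset\X_\delta$, we have $d_H(\hat\Y,\X)<\rho$. Proposition~\ref{prop:hausdorff}(a) gives $d_I(\hat\Y,\X)\le\omega_\X(\e)+\tau(b)$. Lemma~\ref{lem:nerve}, with $K_i=K_i^*$ the cubes of $\hat\Y$, gives $d_I(\hat\Gamma,\hat\Y)\le\tau(b)$. This proves the first bound. The second follows from Proposition~\ref{prop:hausdorff}(b), since $d_H(\hat S,\X)\le\e$.

(iii) Apply Theorem~\ref{thm:fold} to the finite graph $\hat\Gamma$, and use (ii).
\end{proof}

In the lower bounds, an \emph{estimator} $\hat H$ is any measurable, possibly randomized, function of the sample whose values are finite graphs. In the next theorem it may even depend on $f$, $\cU$, $\e$, $\delta$, $I_1$, $I_2$ and $p$.

\begin{theorem}\label{thm:lower}
Let $d\ge2$, $k\ge1$ and $\e>0$. In each case below there are a continuous map $f$, compact sets $\X_j\subset\R^d$, and one continuous density $p$ that is $\e$-concentrated on all the $\X_j$ with the same $\delta,I_1,I_2$. The stated conclusion holds for every $n$ and every estimator $\hat H$.
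\begin{enumerate}
\item[(a)] Let $\cU$ be any cover and $0\le c<\frac12\step\cU$. The cover is $\e$-admissible for $\X_0$ and $\X_1$, and $\min_{j}\Prob(d_I(\hat H,\X_j)\le c)\le\frac12$.
\item[(b)] Let $0\le c<\kappa$. We have $\omega_{\X_j}(\e)\le\omega_{\X_j}(3\e)\le\kappa$ for all $j\ge1$, and $\Prob(d_I(\hat H,\X_j)\le c)\to0$ as $j\to\infty$.
\item[(c)] Let $0<\e'<\e$. We have $\omega_{\X_0}(\e')=\omega_{\X_1}(\e')=0$, and $\min_j\Prob(d_I(\hat H,\X_j)<\infty)\le\frac12$.
\end{enumerate}
\end{theorem}

In this theorem and its proof, $\X_j$ is an indexed family, and we write $(\X_j)_r$ for thickenings. For $k=1$, the spaces in (a) are constructible and satisfy $\e<\delta_\cU$. So (a) applies to the very setting of \eqref{eq:old}.

\begin{proof}
For a compact set $T$, let $p_T$ be the density proportional to $(\e-\dist(\cdot,T))_+$. Its super-level sets are the thickenings $T_u$. If $\X\subset T\subset\X_{\e/4}$, then
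\[
\X\subset T_u\subset\X_{\e/2}\subset T_{u'}\subset\X_\e\qquad\text{for }0<u<\tfrac\e4,\quad \tfrac\e2<u'<\tfrac{3\e}4 .
\]
So $p_T$ is $\e$-concentrated on all such $\X$ with the same parameters. By rescaling $\R^d$, we may choose the value of $\e$ freely. The sets in (a) and (b) lie in the $(x_1,x_2)$-plane.

\emph{(a) A hidden rung.}
Take $\e=\frac12$. Choose $t$ and $t'\in W_t$ with $\ell=\|t-t'\|>2c$. Let $\theta:\R\to\R$ equal $-3$ on $(-\infty,1]$, equal $0$ on $[2,4]$, and equal $1$ on $[5,\infty)$, with affine interpolation in between. Put
\[
f(x)=t+\theta(x_1)(t'-t),\qquad
\X_1=\big([0,6]\times\{-2,2\}\big)\cup\big(\{3,6\}\times[-2,2]\big).
\]
Obtain $\X_0$ by deleting $\{3\}\times(-\frac18,\frac18)$ from the middle rung, and let $p=p_{\X_1}$.

Let $V$ be a finite intersection of members of $\cU$, and let $0\le r\le1$. By convexity, $f^{-1}(V)$ is a slab $\{x_1\in J\}$ for an interval $J$. The interval $J$ contains or misses each of the three intervals on which $\theta$ is constant. If $t'\in V$, the slab contains the thickened rung at $x_1=6$, and $((\X_j)_r)^V$ is connected. If $t'\notin V$, then $t\notin V$, because $t'\in W_t$. The slab then misses both thickened rungs. If it is nonempty, it meets $(\X_j)_r$ in two convex pieces, one around each horizontal segment. In all cases the components do not depend on $r\in[0,1]$, so $\cU$ is admissible.

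It remains to show that $d_I(\X_0,\X_1)\ge\ell$. Passing to one coordinate, and translating and reflecting it, we may assume $f=\ell\,\theta(x_1)$. Suppose that there is an $h$-interleaving with $h<\ell$. Put $I=(-\infty,-2\ell)$ and $J=(-\infty,\ell-h)$. The two components of $\X_1^I$ remain distinct over $I_{2h}\subset(-\infty,0)$. They therefore map to the two distinct components of $\X_0^{I_h}$, and these remain distinct over $J_h=(-\infty,\ell)$. But $\X_1^J$ is connected, which contradicts naturality.

Thus the events $\{d_I(\hat H,\X_j)\le c\}$, $j=0,1$, are disjoint. The sample has the same law in both cases, so (a) follows.

\emph{(b) A brick wall.}
Take $\e=\frac1{10}$ and an integer $m\ge3$. Let $f=(x_2,0,\dots,0)$ and $a=\e/4$. The \emph{wall} consists of
\begin{itemize}
\item the verticals $\{ia/j\}\times[-6m,6m]$ for $0\le i\le j$;
\item the top and bottom sides $[0,a]\times\{\pm6m\}$;
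\item a horizontal rung between verticals $i$ and $i+1$ at each integer height in $[-6m,6m]$ congruent to $i$ modulo $2m$.
\end{itemize}
Obtain $\X_j$ by adding the two \emph{arms} $([-1,0]\cup[a,a+1])\times\{0\}$ and the two \emph{prongs} $\{-1,a+1\}\times[0,3m]$. Let $T$ be the union of the arms, the prongs and $[0,a]\times[-6m,6m]$, and let $p=p_T$.

Consider a ball $B(y,3\e)$ and the slab $|x_2-y_2|\le m+1$. If the ball meets the wall or an arm, then the slab contains the top side, the bottom side, or $2m$ consecutive integer heights of the wall. So the wall is connected within the slab. If the ball meets an arm, then all of $\X_j$ is connected within the slab. If it meets no arm, then it meets at most one of the wall and the two prongs. Hence $\omega_{\X_j}(3\e)\le m+1$.

We now work with the first coordinate of the heights. Put $J^i=(i-1,i+1)$ for $i\in\mathbb Z$. For a finite graph $H$, the number $q(H)=\sum_i|\pi_0(H^{J^i})|$ is finite. We claim that
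\begin{equation}\label{eq:wall}
\text{if $H$ and $\X_j$ are $h$-interleaved with $h=m-2$, then $j+1\le2m\,q(H)$.}
\end{equation}
Let $\varphi$ and $\psi$ be the interleaving maps from and to $\X_j$, and let $x,x'$ be the tips of the prongs. Put $J=J^{3m}$ and $I=(-1,3m+1)$. The tips lie in the same component over $I$. By naturality, $\varphi_J[x]$ and $\varphi_J[x']$ are joined by a path in $H^{I_h}$. Hence they are joined by a sequence $A_1,\dots,A_\ell$ with $\ell\le q(H)$, in which consecutive sets intersect and each set is a component over some $J^i$ meeting $I_h$.

If a component over $V$ meets a component over $V'$, then their images under $\psi$ also meet: both contain the image of a component over $V\cap V'$. So consecutive sets in
\[
\psi\varphi_J[x],\ \psi(A_1),\ \dots,\ \psi(A_\ell),\ \psi\varphi_J[x']
\]
intersect. The first and last are the components of $x$ and $x'$ over $J_{2h}$, and these lie in the two prongs because $0\notin J_{2h}$. It follows that the sets $\psi(A_1),\dots,\psi(A_\ell)$ together meet all $j+1$ verticals. Each of them is a component over an interval of length $2m-2$ contained in $(-2m,5m)$. Such an interval misses the top and bottom sides and a whole residue class modulo $2m$. So each set meets at most $2m$ verticals, which proves \eqref{eq:wall}.

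The law of $\hat H$ does not depend on $j$. Therefore
\[
\Prob\big(d_I(\hat H,\X_j)<m-2\big)\le\Prob\big(2m\,q(\hat H)\ge j+1\big)\to0 .
\]
Choose $m$ with $\kappa(m-2)/(m+1)>c$, and multiply $f$ by $\kappa/(m+1)$.

\emph{(c) A gap.}
Let $f$ be constant, and choose $\e'<\delta<\e$. Put $\X_1=B(0,2\delta)$, $\X_0=\{0\}\cup\partial\X_1$ and $p=p_{\X_1}$. The two sets have the same $r$-thickening for all $r\ge\delta$. So $p$ is $\e$-concentrated on both, with the levels that correspond to $0<u<\delta$ and $\delta<u'<\e$. No ball of radius $\e'$ meets both components of $\X_0$, so both moduli vanish at $\e'$. The two sets have different numbers of components, so $d_I(\X_0,\X_1)=\infty$. We conclude as in (a).
\end{proof}

We turn to convergence. Condition (3) below is the analogue of q-tameness for persistence modules \cite{CdSGO}.

\begin{theorem}\label{thm:consistent}
The following are equivalent, and they hold whenever $\X$ is locally connected.
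\begin{enumerate}
\item[(1)] $\omega_\X(r)\to0$ as $r\to0$.
\item[(2)] Some sequence of finite graphs converges to $\X$ in $d_I$.
\item[(3)] The map $\pi_0(\X^I)\to\pi_0(\X^{I_h})$ has finite image for every box $I$ and every $h>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:hausdorff}(b), applied to finite nets of $\X$, shows that (1) implies (2). If a finite graph $H$ is $(h/2)$-interleaved with $\X$, then the map in (3) factors through the finite set $\pi_0(H^{I_{h/2}})$. So (2) implies (3).

Assume (3) and fix $h>0$. For $x\in\X$, let $I$ be the interior of $Q(f(x),h)$, and let $K(x)$ be the component of $x$ in $\X^{I_h}$. Finitely many components of $\X^{I_h}$ cover the open set $\X^I$, and each is closed in $\X^{I_h}$. Hence $K(x)$ is a neighborhood of $x$ in $\X$. The same conclusion holds if $\X$ is locally connected.

Choose $r_x>0$ such that $\X\cap B(x,3r_x)\subset K(x)$ and $f(B(x,3r_x))\subset Q(f(x),h)$. Cover $\X$ by finitely many balls $B(x,r_x)$, and let $r$ be the least of their radii. A ball $B(y,r)$ that meets $\X$ lies in one of the balls $B(x,3r_x)$. Then $\X\cap B(y,r)\subset K(x)\subset\X^{Q(f(y),3h)}$. So $\omega_\X(r)\le3h$, which gives (1).
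\end{proof}

\begin{corollary}
Let $p$ be continuous and concentrated on $\X$. If the conditions of Theorem~\ref{thm:consistent} hold, the parameters of $\hat G$ can be chosen as functions of $n$ so that $d_I(\hat G,\X)\to0$ almost surely. If they fail, no estimator converges to $\X$.
\end{corollary}

\begin{proof}
For each $\e=1/j$, fix parameters as in Section~\ref{sec:model}. Choose $n_1<n_2<\cdots$ such that the corresponding failure probability in Theorem~\ref{thm:main} is at most $n^{-2}$ for $n\ge n_j$. Use these parameters for $n_j\le n<n_{j+1}$, and apply (1) and the Borel--Cantelli lemma. The last statement is the failure of (2).
\end{proof}

To obtain rates we quantify concentration. Fix $L,M,\beta>0$, $0<c_1\le c_2$ and $0<\alpha\le1$. Let $\mathcal M$ be the class of pairs $(\X,p)$ such that
\begin{equation}\label{eq:margin}
\begin{aligned}
p(y)&\ge L-c_2\dist(y,\X)^\beta&&\text{for all }y,\\
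p(y)&\le\max\{L/2,\ L-c_1\dist(y,\X)^\beta\}&&\text{for }y\notin\X,
\end{aligned}
\end{equation}
and $\omega_\X(r)\le Mr^\alpha$ for $0<r\le1$. Put
\[
b_n=(\log n/n)^{1/(2\beta+d)} .
\]
Under conditions of the type \eqref{eq:margin}, $b_n$ is the known rate for estimating level sets in the Hausdorff distance \cite{SSN}. A lower bound for $d_I$ does not follow from this, and needs a separate construction.

\begin{theorem}\label{thm:rate}
The minimax rate over $\mathcal M$ is $b_n^\alpha$, in the following sense.
\begin{enumerate}
\item[(i)] There are constants $A,n_0$ and an estimator $\hat H$, depending only on $L,c_1,c_2,\beta,d$ and $f$, such that for $n\ge n_0$ and all $(\X,p)$ satisfying \eqref{eq:margin},
\[
\Prob\big(d_I(\hat H,\X)\le\omega_\X(Ab_n)\big)\ge1-1/n .
\]
On $\mathcal M$, this bound is at most $MA^\alpha b_n^\alpha$ for large $n$.
\item[(ii)] Let $d\ge2$, and let $c_2$ be large enough in terms of $L,c_1,\beta,d$. There are a linear map $f$ and a constant $a>0$ such that
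\[
\liminf_{n\to\infty}\ \inf_{\hat H}\ \sup_{(\X,p)\in\mathcal M}\Prob\big(d_I(\hat H,\X)\ge a\,b_n^\alpha\big)\ge\tfrac12 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put $b=b_n$ and $\mu=A_0b^\beta$, where $A_0=\max\{c_2d^{\beta/2},3\sqrt L\}$. For large $n$ we have $\mu\le L/6$, and
\[
\pi(L-2\mu,\mu)\le 12L^{-1}b^{-d}n^{-3}\le1/n .
\]
Apply Lemma~\ref{lem:threshold} at level $L-2\mu$, and let $S$ be the set of centers of the selected cubes. On a cube meeting $\X$ we have $p\ge L-\mu$, so it is selected. On a cube at distance at least $(3\mu/c_1)^{1/\beta}$ from $\X$ we have $p\le L-3\mu$, so it is not. Hence
\[
d_H(S,\X)\le r:=\big((3A_0/c_1)^{1/\beta}+\sqrt d\,\big)b .
\]
Take $\hat H=G_r(S)$ and apply Proposition~\ref{prop:hausdorff}(b).

Part (ii) is proved in Appendix~\ref{app:rate}.
\end{proof}

\section{Discussion}

For an admissible cover, the optimal worst-case error is half of the step. Without a cover, it is the full modulus of connectivity at the noise level. The constants differ for a concrete reason. Mapper data bound the number of turns that a connecting path needs, so a finite folded path suffices. The brick walls show that the modulus of connectivity gives no such bound.

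\para{Scope of the lower bounds.}
Theorem~\ref{thm:lower}(a) uses two fixed spaces, so it also rules out asymptotic statements like \eqref{eq:old} with a smaller bound. Part (b) is a worst-case statement for each $n$, in which the space may depend on $n$ and on the estimator. We do not claim that the sum in Theorem~\ref{thm:main}(iii) is optimal for each cover.

\para{Computation and parameters.}
As in \cite{BBMW}, the density levels are inputs, and $\hat Z_\cU$ assumes that components of preimages can be computed. The graph $\hat\Gamma$ requires an exhaustive search. The graph $\hat G$ can be built in time polynomial in $n$, at the price of replacing $\e$ by $3\e$. We do not know whether the sharp radius $\e$ can be reached in polynomial time. The words of Lemma~\ref{lem:word} can be long when many members of the cover overlap, and we have not tried to shorten them.

\appendix
\section{The lower bound for the rate}\label{app:rate}

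We prove Theorem~\ref{thm:rate}(ii) by the standard second moment argument for a mixture of alternatives; see \cite{Tsy} for background. Let $\theta>0$ be a small constant, and put
\[
r=(\theta\log n/n)^{1/(2\beta+d)},\qquad \ell=2r^\alpha,\qquad N=\lfloor1/\ell\rfloor .
\]
Throughout, $n$ is large, so that $r<1$ and $\ell\ge2r$. We first take $f=(x_1,0,\dots,0)$, and multiply it by $M/5$ afterwards.

\para{The spaces.}
In the $(x_1,x_2)$-plane, let $\X_0$ be the ladder with rails $[0,N\ell]\times\{0,r\}$ and rungs $\{0,\ell,\dots,N\ell\}\times[0,r]$. For $1\le j\le N$, let $G_j\subset\R^d$ be the open ball of radius $r/2$ about $y_j=(j\ell-r/2,\,r)$, and put $\X_j=\X_0\setminus G_j$. The balls are disjoint. Each cuts a gap of length $r$ in the upper rail, and leaves to its left a free arm of length $\ell-r\ge r^\alpha$.

A ball of radius $s<r/2$ meets at most one rung and at most one unbroken piece of rail. If it meets both, they share a point. So $\omega_{\X_j}(s)\le s$. For $s\ge r/2$, note that every point can be joined to the lower rail by moving left by at most $\ell$ and then down a rung. So $\omega_{\X_j}(s)\le s+\ell\le s+2(2s)^\alpha$. Hence $\omega_{\X_j}(s)\le5s^\alpha$ for all $s\le1$ and $0\le j\le N$.

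Let $j\ge1$ and $2h<\ell-r$, and put $I=((j-1)\ell+2h,\infty)$. The space $\X_j^I$ has two components, and they remain distinct over $I_{2h}$. The space $\X_0^{I_h}$ is connected. So there is no $h$-interleaving, and $d_I(\X_0,\X_j)\ge r^\alpha/2$. After rescaling $f$, we have
\begin{equation}\label{eq:sep}
\omega_{\X_j}(s)\le Ms^\alpha\quad(j\ge0),\qquad d_I(\X_0,\X_j)\ge Mr^\alpha/10\quad(j\ge1).
\end{equation}

\para{The densities.}
Put $\varrho_0=\dist(\cdot,\X_0)$ and $\varrho_j(y)=\max\{\varrho_0(y),\,r/2-|y-y_j|\}$. Then
\[
\varrho_j\le\dist(\cdot,\X_j)\le3\varrho_j .
\]
The first inequality holds because $\X_j\subset\X_0\setminus G_j$. For the second, let $x$ be a point of $\X_0$ nearest to $y$. Either $x\in\X_j$, or
\[
\dist(x,\X_j)\le r/2-|x-y_j|\le r/2-|y-y_j|+\varrho_0(y)\le2\varrho_j(y).
\]

Let $q_j=(L-c_2\varrho_j^\beta)_+$. Take $c_2\ge3^\beta c_1$ so large that $q_j$ is supported in $B(0,3)$ and $\int q_j\le\frac12$. This is possible because the support lies within $r+(L/c_2)^{1/\beta}$ of a unit segment and $d\ge2$. Fix a continuous density $\phi\le L/2$ supported outside $B(0,4)$, and put
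\[
p_j=q_j+\Big(1-\int q_j\Big)\phi .
\]
Then \eqref{eq:margin} holds, so $(\X_j,p_j)\in\mathcal M$.

\para{The second moment.}
The difference $q_0-q_j$ vanishes outside $G_j$ and takes values in $[0,c_2r^\beta]$. Its integral is therefore $O(r^{\beta+d})$. Moreover, $p_0\ge L/2$ on $G_j$, and $p_0\ge\phi/2$ everywhere. So for a constant $K$ independent of $\theta$ and $n$, and for $i,j\ge1$,
\[
0\le\chi_{ij}:=\int\frac{(p_i-p_0)(p_j-p_0)}{p_0}\le K\big(r^{2\beta+d}\,\mathbf 1_{i=j}+r^{2\beta+2d}\big).
\]
Let $P_j$ be the law of $n$ samples from $p_j$, and put $\bar P=N^{-1}\sum_{j\ge1}P_j$. Then
\[
\int\Big(\frac{d\bar P}{dP_0}\Big)^2dP_0=\frac1{N^2}\sum_{i,j}(1+\chi_{ij})^n\le e^{Knr^{2\beta+2d}}\Big(1+\frac{n^{K\theta}}N\Big).
\]
The right side tends to $1$ if $K\theta<\alpha/(2\beta+d)$. By the Cauchy--Schwarz inequality, the total variation distance between $\bar P$ and $P_0$ then tends to $0$.

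For any estimator, let $\mathcal A$ be the event $d_I(\hat H,\X_0)<Mr^\alpha/20$. By \eqref{eq:sep}, on $\mathcal A$ we have $d_I(\hat H,\X_j)\ge Mr^\alpha/20$ for all $j\ge1$. Since $P_0(\mathcal A^c)+\bar P(\mathcal A)\ge1-o(1)$ uniformly in $\hat H$, the error is at least $Mr^\alpha/20$ with probability at least $\frac12-o(1)$ for one of the pairs $(\X_j,p_j)$. As $r$ is a constant multiple of $b_n$, the proof is complete. \qed

\begin{thebibliography}{99}

\bibitem{AKLLR} R.~Aleliunas, R.~Karp, R.~Lipton, L.~Lov\'asz and C.~Rackoff. Random walks, universal traversal sequences, and the complexity of maze problems. \emph{Proc.\ FOCS}, 1979.

\bibitem{BMW} U.~Bauer, E.~Munch and Y.~Wang. Strong equivalence of the interleaving and functional distortion metrics for Reeb graphs. \emph{Proc.\ SoCG}, 2015.

\bibitem{BBS} H.~B.~Bjerkevik, N.~Blaser and L.~M.~Salbu. Reeb graph of sample thickenings. arXiv:2512.08159, 2025.

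\bibitem{BMT} O.~Bobrowski, S.~Mukherjee and J.~Taylor. Topological consistency via kernel estimation. \emph{Bernoulli} 23, 2017.

\bibitem{BBMW} A.~Brown, O.~Bobrowski, E.~Munch and B.~Wang. Probabilistic convergence and stability of random mapper graphs. \emph{J.\ Appl.\ Comput.\ Topol.} 5, 2021. arXiv:1909.03488.

\bibitem{CM} M.~Carri\`ere and B.~Michel. Statistical analysis of Mapper for stochastic and multivariate filters. arXiv:1912.10742.

\bibitem{CMO} M.~Carri\`ere, B.~Michel and S.~Oudot. Statistical analysis and parameter selection for Mapper. \emph{J.\ Mach.\ Learn.\ Res.} 19, 2018.

\bibitem{CO} M.~Carri\`ere and S.~Oudot. Structure and stability of the one-dimensional Mapper. \emph{Found.\ Comput.\ Math.} 18, 2018.

\bibitem{CdSGO} F.~Chazal, V.~de Silva, M.~Glisse and S.~Oudot. \emph{The Structure and Stability of Persistence Modules}. Springer, 2016.

\bibitem{CMNOR} J.~Curry, W.~Mio, T.~Needham, O.~B.~Okutan and F.~Russold. Stability and approximations for decorated Reeb spaces. arXiv:2312.01982.

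\bibitem{dSMP} V.~de Silva, E.~Munch and A.~Patel. Categorified Reeb graphs. \emph{Discrete Comput.\ Geom.} 55, 2016.

\bibitem{DW} T.~K.~Dey and Y.~Wang. Reeb graphs: approximation and persistence. \emph{Discrete Comput.\ Geom.} 49, 2013.

\bibitem{GM} I.~Ghosh, E.~Munch et al. Constructing functional distortion maps from mapper graph interleavings. arXiv:2612.06797, 2026.

\bibitem{MW} E.~Munch and B.~Wang. Convergence between categorical representations of Reeb space and mapper. \emph{Proc.\ SoCG}, 2016.

\bibitem{PCC} M.~Pegoraro, A.~Conforti and M.~Carri\`ere. Building confidence regions for Reeb graphs using the interleaving distance. arXiv:2607.08458, 2026.

\bibitem{SSN} A.~Singh, C.~Scott and R.~Nowak. Adaptive Hausdorff estimation of density level sets. \emph{Ann.\ Statist.} 37, 2009.

\bibitem{SMC} G.~Singh, F.~M\'emoli and G.~Carlsson. Topological methods for the analysis of high dimensional data sets and 3D object recognition. \emph{Eurographics Symposium on Point-Based Graphics}, 2007.

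\bibitem{Tsy} A.~B.~Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\end{thebibliography}

\end{document}
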